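\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HD}{\mathrm{HD}}

\title{Piercing products of convex sets\\ and covering intersections of Leray complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the exponent in the $(p,q)$-theorem for Cartesian products stays bounded as the number of factors grows. Consider a finite family of products of $k$ convex sets in $\R^d$ in which any $p$ members include $d+1$ with a common point. We prove that it can be pierced by $O_{d,k}(p^{2d^2+d}\log^3p)$ points, whereas piercing the factors separately gives an exponent of at least $kd$. More generally, an intersection of any number of $d$-Leray complexes satisfies a polynomial $(p,d+1)$-theorem whose exponent depends only on $d$.

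For intersections of $k$ complexes that are $d$-collapsible, with $d\ge2$, we nearly determine the exponent of the fractional covering number. It equals $kd$ for $k\le d$, and it lies between $d^2$ and $d^2+d$ for all larger $k$. These results address a problem of Rao, Eom and Kim, who settled the case $d=1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

We write $[k]=\{1,\dots,k\}$. Implied constants may depend on $d$, $k$ and $q$, but never on $p$. Families are finite, may contain repeated members, and consist of nonempty sets. The \emph{piercing number} $\tau(\cF)$ of a family $\cF$ is the least number of points needed to meet all its members. The family has the \emph{$(p,q)$-property} if any $p$ of its members include $q$ with a common point.

Alon and Kleitman~\cite{AK} proved that for $p\ge q\ge d+1$, families of convex sets in $\R^d$ with the $(p,q)$-property have bounded piercing number. The best bound is the Hadwiger--Debrunner number $\HD_d(p,q)$. For fixed $q>d\ge2$ it satisfies
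\begin{equation}\label{eq:HD}
p^{\frac{q-1}{q-d}-o(1)}\le \HD_d(p,q)\le p^{w_d\frac{q-1}{q-d}+o(1)}.
\end{equation}
The lower bound is due to Keller~\cite{Keller}. The upper bound is due to Keller, Smorodinsky and Tardos~\cite{KST}, and $w_d$ is the exponent of weak $\varepsilon$-nets. Rubin's bounds~\cite{Rubin2,Rubind} allow $w_2=3/2$, and a value close to $d-1/2$ in general.

A \emph{$(d,k)$-product} is a set $A_1\times\cdots\times A_k$, where each $A_i\subseteq\R^d$ is convex. Let $\HD_{d,k}(p,q)$ be the largest piercing number of a family of $(d,k)$-products with the $(p,q)$-property. Piercing each factor separately gives
\begin{equation}\label{eq:trivial}
\HD_{d,k}(p,q)\le \HD_d(p,q)^k.
\end{equation}
When $d=1$ the products are boxes, and \eqref{eq:trivial} is far from the truth. K\'arolyi~\cite{Karolyi} proved that $\HD_{1,k}(p,2)=O(p\log^{k-1}p)$, and Zerbib~\cite{Zerbib} recently proved that $\HD_{1,2}(p,2)=O(p)$. Rao, Eom and Kim~\cite{REK} extended K\'arolyi's bound to products of subtrees and showed that it is tight there. They asked what happens when $d\ge2$. As far as we know, \eqref{eq:trivial} was the only available bound for $q=d+1$. We show that the number of factors can be removed from the exponent.

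\begin{theorem}\label{thm:convex}
Let $d,k\ge1$ and $q\ge d+1$. Then
\[
\HD_{d,k}(p,q)=O\Bigl(p^{(d+\min\{k,\,d+1\})\frac{q-1}{q-d}}\log^3p\Bigr).
\]
In particular, $\HD_{d,k}(p,d+1)=O(p^{2d^2+d}\log^3p)$ for every $k$.
\end{theorem}

By the lower bound in \eqref{eq:HD}, no estimate for a single factor could give such a result through \eqref{eq:trivial}. The same lower bound yields the following comparison.

\begin{corollary}\label{cor:compare}
For fixed $q>d\ge2$ and $k\ge1$, we have $\HD_{d,k}(p,q)\le\HD_d(p,q)^{2d+1+o(1)}$.
\end{corollary}

The problem in~\cite{REK} was also posed for Leray complexes. We consider simplicial complexes $X$ on a finite set $V$ in which every singleton is a face. The \emph{covering number} $\tau(X)$ is the least number of faces whose union is $V$. We say that $X$ has the $(p,q)$-property if every $p$-subset of $V$ contains a face with $q$ vertices. For the \emph{nerve} of a family, whose faces are the subfamilies with a common point, these notions agree with the ones above. The nerve of a family of products is the intersection of the nerves of the $k$ families of factors.

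A complex is \emph{$d$-Leray} if $\tilde H_i(X[S];\mathbb Q)=0$ for every induced subcomplex $X[S]$ and every $i\ge d$. Vanishing over any other field implies vanishing over $\mathbb Q$. Alon, Kalai, Matou\v sek and Meshulam~\cite{AKMM} proved a $(p,d+1)$-theorem for a single $d$-Leray complex. We obtain a bounded exponent for arbitrary intersections.

\begin{theorem}\label{thm:leray}
Let $d,k\ge1$, and let $X_1,\dots,X_k$ be $d$-Leray complexes on the same vertex set. If $X=X_1\cap\cdots\cap X_k$ has the $(p,d+1)$-property, then $\tau(X)=O(p^{c(d)})$, where $c(d)=d(d+1)^{2d+1}$.
\end{theorem}

For an intermediate class of complexes we can say much more about the fractional covering number $\tau^*$. Suppose that a face $\eta$ with $|\eta|\le d$ lies in a unique maximal face. Deleting all faces that contain $\eta$ is an \emph{elementary $d$-collapse} at $\eta$. A complex is \emph{$d$-collapsible} if a sequence of such steps deletes all its faces. Wegner~\cite{Wegner} showed that nerves of convex sets in $\R^d$ are $d$-collapsible, and that $d$-collapsible complexes are $d$-Leray.

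\begin{theorem}\label{thm:frac}
Let $d,k\ge1$ and $q\ge d+1$. If an intersection $X$ of $k$ complexes that are $d$-collapsible has the $(p,q)$-property, then
\[
\tau^*(X)=O\Bigl(p^{\min\{k,\,d+1\}\frac{q-1}{q-d}}\Bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $d\ge2$ and $1\le k\le d$. For every sufficiently large $p$, there is an intersection $X$ of $k$ complexes that are $d$-collapsible such that $X$ has the $(p,d+1)$-property and
\[
\tau(X)\ge\tau^*(X)\ge p^{kd}/(\log p)^{O(1)}.
\]
\end{theorem}

Thus, for $d\ge2$ and $q=d+1$, each of the first $d$ factors multiplies the extremal value of $\tau^*$ by $p^{d+o(1)}$. All further factors together multiply it by at most $p^{d+o(1)}$. This differs from the case $d=1$, where each factor after the first costs only a logarithm~\cite{REK}.

The difficulty in the upper bounds is that the Alon--Kleitman method needs a fractional Helly theorem for $(d+1)$-tuples of small density. For products such a theorem holds only above density $1-k^{-d}$, as shown by Chakraborti, Kim, Kim, Kim and Liu~\cite{CKKKL}. We prove a substitute that holds at every density: the $k$ coordinates can be split into $d+1$ groups, each of which has a popular point. The splitting depends on the weights given to the members, and the popular points may belong to different members. A decomposition lemma removes both defects.

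\section{Preliminaries}

\subsection{Fractional covers and Helly-type theorems}

A \emph{fractional cover} of $X$ gives nonnegative weights to the faces so that the faces containing any given vertex have total weight at least $1$. The least total weight is $\tau^*(X)$. For a family $\cF$, we write $\tau^*(\cF)$ for the fractional covering number of its nerve. Linear programming duality gives
\begin{equation}\label{eq:dual}
\frac1{\tau^*(X)}=\min_\mu\max_{\sigma\in X}\mu(\sigma),
\end{equation}
where $\mu$ ranges over the probability measures on $V$. Intersecting the faces of two covers shows that
\begin{equation}\label{eq:product}
\tau(X\cap Y)\le\tau(X)\tau(Y)\qquad\text{and}\qquad\tau^*(X\cap Y)\le\tau^*(X)\tau^*(Y).
\end{equation}
Let $\rho_s(X,\mu)$ be the probability that $s$ independent samples from $\mu$ form a face of $X$. The samples need not be distinct.

\begin{lemma}\label{lem:density}
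If $X$ has the $(p,q)$-property, then $\rho_q(X,\mu)=\Omega(p^{-(q-1)})$, uniformly in $\mu$.
\end{lemma}
\begin{proof}
Take $2pq$ independent samples, and call a $q$-set of indices an edge if its samples form a face. Any $pq$ samples include $q$ equal vertices or $p$ distinct ones, so any $pq$ indices contain an edge. Deleting one index from each edge therefore leaves fewer than $pq$ indices. Hence there are more than $pq$ edges, and taking expectations gives $\binom{2pq}{q}\rho_q(X,\mu)\ge pq$.
\end{proof}

The next lemma says that closing a family under intersections preserves the Leray property. It is due to Alon et al.~\cite{AKMM}, and we include a short proof.

\begin{lemma}\label{lem:closure}
Let $X$ be $d$-Leray, and let $\sigma_1,\dots,\sigma_N$ be faces of $X$, not necessarily distinct. Then the complex $\{T\subseteq[N]:\bigcup_{t\in T}\sigma_t\in X\}$ is $d$-Leray.
\end{lemma}
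\begin{proof}
It suffices to show that $X$ remains $d$-Leray when, for a face $\sigma=\{a_1,\dots,a_m\}$, we add a new vertex $w$ and all sets $T\cup\{w\}$ with $T\cup\sigma\in X$. Put $Z_j=\{T:T\cup\{a_1,\dots,a_j\}\in X\}$. Links in $X$ are $d$-Leray by the Mayer--Vietoris sequence, so each $Z_j$ is $d$-Leray.

Let $S\subseteq V$ and $i\ge d$. The group $H_i(Z_{j-1}[S],Z_j[S])$ is isomorphic to $\tilde H_i(Z_{j-1}[S\cup\{a_j\}])=0$. This follows from excision if $a_j\notin S$, and from the fact that $Z_j[S]$ is a cone if $a_j\in S$. Hence $H_i(Z_0[S],Z_m[S])=0$. This last group is the $i$-th reduced homology of the new complex induced on $S\cup\{w\}$.
\end{proof}

In particular, vertices may be duplicated. This gives the following forms of Kalai's fractional Helly theorem (see~\cite{Kalai,AKMM}) and of the topological colorful Helly theorem of Kalai and Meshulam~\cite{KM}.

\begin{theorem}\label{thm:helly}
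Let $X$ be a $d$-Leray complex on $V$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\rho_{d+1}(X,\mu)\ge\alpha$, then some face has measure at least $1-(1-\alpha)^{1/(d+1)}$, which is at least $\alpha/(d+1)$.
\item Let $\sigma_0,\dots,\sigma_d\subseteq V$ be nonempty. If $\{v_0,\dots,v_d\}\in X$ whenever $v_j\in\sigma_j$ for all $j$, then $\sigma_j\in X$ for some $j$.
\end{enumerate}
\end{theorem}

\subsection{Splitting and decomposition lemmas}

Let $X_1,\dots,X_k$ be complexes on $V$. For $I\subseteq[k]$, put $X_I=\bigcap_{i\in I}X_i$, where $X_\varnothing$ is the full simplex. Given a probability measure $\mu$ on $V$, call $I$ \emph{$\delta$-heavy} if $X_I$ has a face of measure at least $\delta$. Subsets of a $\delta$-heavy set are $\delta$-heavy. We say that $X_1,\dots,X_k$ are \emph{$(h,\delta)$-split} if, for every $\mu$, the set $[k]$ is a union of $h$ sets that are $\delta$-heavy. Parts of partitions may be empty.

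\begin{lemma}\label{lem:decomposition}
Suppose that $X_1,\dots,X_k$ are $(h,\delta)$-split, where $0<\delta\le1$. Then $V$ can be partitioned into at most $h^k$ sets $U$, each of which has a partition $[k]=I_1\cup\cdots\cup I_h$ with
\[
\tau^*(X_{I_j}[U])\le 2^{2^k+2}h^k/\delta\qquad\text{for all }j\in[h].
\]
\end{lemma}
\begin{proof}
Put $\gamma=2^{-2^k-1}$. A \emph{system} consists of a collection $\cS_I$ of at most $1/(\gamma\delta)$ faces of $X_I$ for every $I\subseteq[k]$. Let $U_I$ be the union of the faces in $\cS_I$. The system \emph{serves} a vertex $v$ \emph{through} a partition $(I_1,\dots,I_h)$ of $[k]$ if $v\in U_{I_1}\cap\cdots\cap U_{I_h}$.

We claim that for every $\mu$, some system serves a set of vertices of measure at least $1/2$. Let $\cS_I$ be a maximal collection of pairwise disjoint faces of $X_I$, each of measure at least $\gamma\delta$. Then every face of $X_I$ of measure at least $\gamma\delta$ meets $U_I$. Suppose that the unserved vertices have measure greater than $1/2$. Classify them by their membership in the $2^k$ sets $U_I$. Some class $T$ has $\mu(T)\ge\gamma$, and each $U_I$ either contains $T$ or is disjoint from it.

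Apply the hypothesis to $\mu(\,\cdot\mid T)$. This gives a partition $(I_1,\dots,I_h)$ and faces $\sigma_j\in X_{I_j}$ with $\sigma_j\subseteq T$ and $\mu(\sigma_j)\ge\gamma\delta$. Each $\sigma_j$ meets $U_{I_j}$, so $T\subseteq U_{I_j}$ for every $j$. Thus the vertices of $T$ are served. This contradiction proves the claim.

There are finitely many systems. By the minimax theorem, there is a random system that serves each vertex with probability at least $1/2$. Hence each vertex has a partition through which it is served with probability at least $1/(2h^k)$. Group the vertices according to this partition. Give each face $\sigma\in X_I$ the weight $2h^k\Pr(\sigma\in\cS_I)$. The total weight is at most $2h^k/(\gamma\delta)$, and every vertex whose partition has $I$ as a part receives weight at least $1$.
\end{proof}

\begin{lemma}\label{lem:split-collapsible}
Let $X_1,\dots,X_k$ be $d$-collapsible, and suppose that $X=X_{[k]}$ has the $(p,q)$-property, where $q\ge d+1$. Then $X_1,\dots,X_k$ are $(d+1,\delta)$-split for some $\delta=\Omega(p^{-(q-1)/(q-d)})$.
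\end{lemma}
\begin{proof}
Fix a collapsing sequence for each $X_i$. If it contains a collapse at $\eta$, let $M_i(\eta)$ be the maximal face deleted in that step. Otherwise put $M_i(\eta)=\varnothing$. Every face $\sigma\in X_i$ satisfies $\eta\subseteq\sigma\subseteq M_i(\eta)$ for some $\eta$ with $|\eta|\le d$.

Fix $\mu$ and write $\rho_s=\rho_s(X,\mu)$. Since $\rho_d\le1$, there is an $s$ with $d+1\le s\le q$ and $\rho_s/\rho_{s-1}\ge\rho_q^{1/(q-d)}$. Let $v_1,\dots,v_s$ be independent samples from $\mu$. Whenever they form a face of $X$, there are sets $B_1,\dots,B_k\subseteq[s]$ of size at most $d$ such that
\begin{equation}\label{eq:bases}
\{v_1,\dots,v_s\}\subseteq M_i(\{v_b:b\in B_i\})\qquad\text{for all }i\in[k].
\end{equation}
Fix $B_1,\dots,B_k$ for which \eqref{eq:bases} holds with probability at least $2^{-sk}\rho_s$. For $j\in[d+1]$, put $I_j=\{i:j\notin B_i\}$. These $d+1$ sets cover $[k]$, because $|B_i|\le d$.

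If \eqref{eq:bases} holds, then the samples other than $v_j$ form a face of $X$, and
\[
v_j\in\bigcap_{i\in I_j}M_i(\{v_b:b\in B_i\}).
\]
The right-hand side is a face of $X_{I_j}$ that is determined by the other samples. Therefore
\[
2^{-sk}\rho_s\le\rho_{s-1}\max_{\sigma\in X_{I_j}}\mu(\sigma).
\]
So every $I_j$ is $2^{-qk}\rho_q^{1/(q-d)}$-heavy, and Lemma~\ref{lem:density} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Apply Lemmas~\ref{lem:split-collapsible} and~\ref{lem:decomposition}. For each of the $O(1)$ sets $U$, at most $m=\min\{k,d+1\}$ of the parts $I_j$ are nonempty. Hence $\tau^*(X[U])=O(\delta^{-m})$ by \eqref{eq:product}. Summing over $U$ gives the result.
\end{proof}

\section{Piercing products of convex sets}

The $\varepsilon$-net theorem~\cite{HW} shows that a family of VC-dimension at most $D$ with $\tau^*\le t$ satisfies $\tau=O(Dt\log(2Dt))$. Convex sets have unbounded VC-dimension. However, Kupavskii~\cite{Kupavskii} proved that polytopes in $\R^d$ with at most $b$ vertices have VC-dimension $O(d^2b\log b)$. We therefore replace each factor by an inscribed polytope with few vertices, while increasing $\tau^*$ by only a constant factor. The proof uses dependent random choice (see~\cite{FS}).

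\begin{lemma}\label{lem:shrink}
Let $1\le\ell\le k$, let $r\ge2$ be an integer, and let $\cG$ be a family of $(d,\ell)$-products with $\tau^*(\cG)\le r$. Then every $C\in\cG$ contains a product $S(C)$ of $\ell$ polytopes, each with $O(r^d\log r)$ vertices, such that
\[
\tau^*(\{S(C):C\in\cG\})\le4r.
\]
\end{lemma}
\begin{proof}
A rational optimal fractional cover gives a multiset $P$ of $N$ points such that every member of $\cG$ contains at least $N/r$ of them. We may assume that $r$ divides $N$, and we treat repeated points as distinct. For each $C$, choose $Y_C\subseteq P\cap C$ with $|Y_C|=N/r$. Put
\[
\eta=(2k)^{-(d+1)}\qquad\text{and}\qquad\beta=\frac{\eta}{2r^d}.
\]
For $i\in[\ell]$, project $Y_C$ to the $i$-th copy of $\R^d$. By the $\varepsilon$-net theorem, there are $O(r^d\log r)$ projected points that meet every closed halfspace containing at least $\beta|Y_C|/(d+1)$ projected points. Let $S_i(C)$ be their convex hull, and let $S(C)=S_1(C)\times\cdots\times S_\ell(C)$. Then $S(C)\subseteq C$.

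Call a tuple $(C_0,\dots,C_d)\in\cG^{d+1}$ \emph{poor} if $|Y_{C_0}\cap\cdots\cap Y_{C_d}|<\beta N/r$. If it is not poor, then
\begin{equation}\label{eq:rich}
S_i(C_0)\cap\cdots\cap S_i(C_d)\ne\varnothing\qquad\text{for all }i\in[\ell].
\end{equation}
Indeed, let $x$ be a centerpoint of the $i$-th projection of $Y_{C_0}\cap\cdots\cap Y_{C_d}$. Every closed halfspace containing $x$ contains at least $\beta|Y_{C_j}|/(d+1)$ projected points of $Y_{C_j}$, so it meets $S_i(C_j)$. Hence $x\in S_i(C_j)$ for every $j$.

Now let $\mu$ be any probability measure on $\cG$. For $z\in P$, let $w(z)$ be the measure of $\cG_z=\{C:z\in Y_C\}$, and let $u(z)$ be the $\mu^{d+1}$-measure of the poor tuples in $\cG_z^{d+1}$. For a uniformly random $z\in P$, we have $\E w=1/r$ and $\E u\le\beta/r$. By Jensen's inequality,
\[
\E\bigl[w^{d+1}-u/\eta\bigr]\ge\frac1{2r^{d+1}}.
\]
Hence some $z$ satisfies $w(z)\ge1/(2r)$ and $u(z)\le\eta\,w(z)^{d+1}$.

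Condition $\mu$ on $\cG_z$. Then $d+1$ independent members satisfy \eqref{eq:rich} with probability at least $1-\eta$. By Theorem~\ref{thm:helly}(i), for each $i$ there is a point $x_i$ that lies in $S_i(C)$ with conditional probability at least $1-1/(2k)$. So $(x_1,\dots,x_\ell)\in S(C)$ with conditional probability at least $1/2$, and with $\mu$-probability at least $1/(4r)$. The sets $S(C)$ do not depend on $\mu$, so \eqref{eq:dual} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $\cF$ be a family of $(d,k)$-products with the $(p,q)$-property. The nerve $X_i$ of the $i$-th factors is $d$-collapsible. By Lemmas~\ref{lem:split-collapsible} and~\ref{lem:decomposition}, there is an integer $r=O(p^{(q-1)/(q-d)})$, with $r\ge2$, and a partition of $\cF$ into $O(1)$ subfamilies $U$ with the following property. For each $U$, the coordinates split into at most $m=\min\{k,d+1\}$ nonempty groups, and the projection of $U$ to each group has $\tau^*\le r$.

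Fix $U$, and apply Lemma~\ref{lem:shrink} to each group. Together with \eqref{eq:product}, this gives inside each member of $U$ a product of $k$ polytopes with at most $b=O(r^d\log r)$ vertices each, such that the new family has $\tau^*\le(4r)^m$.

Each new member is an intersection of $k$ cylinders over such polytopes. By Kupavskii's theorem and the Sauer--Shelah lemma, the new family has VC-dimension $O(b\log b)=O(r^d\log^2r)$. The $\varepsilon$-net theorem now gives $\tau(U)=O(r^{d+m}\log^3r)$. Summing over $U$ proves the theorem.
\end{proof}

\section{Covering intersections of Leray complexes}

In this section $X_1,\dots,X_k$ are $d$-Leray complexes on $V$, $X=X_{[k]}$, and $h=d+1$. We replace the collapsing sequences and the polytopes of the previous proof by two applications of the colorful Helly theorem.

\subsection{Splitting the coordinates}

The \emph{type} of a tuple in $V^h$ is the set of indices $i$ for which its entries form a face of $X_i$. Put $\theta=(2kh)^{-k}$.

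\begin{lemma}\label{lem:type}
Let $\mu$ be a probability measure on $V$, and let $U\subseteq V$ have positive measure. Then there is a $\theta\mu(U)$-heavy set $I$ such that the tuples of type $I$ in $U^h$ have $\mu^h$-measure at least $\frac12(\theta\mu(U))^h$.
\end{lemma}
\begin{proof}
Choose an inclusion-maximal $I$ for which $U$ contains a face $\sigma\in X_I$ with $\mu(\sigma)\ge(2kh)^{-|I|}\mu(U)$. Take $h$ independent samples from $\mu(\,\cdot\mid\sigma)$. For $i\notin I$, they form a face of $X_i$ with probability less than $1/(2k)$, since otherwise Theorem~\ref{thm:helly}(i) would allow us to add $i$ to $I$. Thus they have type $I$ with probability at least $1/2$.
\end{proof}

We now grow a complete multipartite hypergraph one class at a time. Holmsen~\cite{Holmsen} used a related process to derive fractional Helly theorems from colorful ones.

\begin{lemma}\label{lem:split-leray}
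If $X$ has the $(p,d+1)$-property, then $X_1,\dots,X_k$ are $(h,\delta)$-split for some $\delta=\Omega(p^{-dh^d})$.
\end{lemma}
\begin{proof}
Let $\alpha_0=\Omega(p^{-d})$ be the lower bound for $\rho_h(X,\mu)$ from Lemma~\ref{lem:density}. Define
\[
\alpha_{j+1}=\tfrac12(\theta\alpha_j/2)^h\qquad\text{and}\qquad\delta=\theta\alpha_d/2=\Omega(p^{-dh^d}).
\]
Fix $\mu$, and call a tuple in $V^h$ \emph{good} if its type is $\delta$-heavy. A \emph{$j$-configuration} is a list of $h$ classes, of which the first $j$ are tuples in $V^h$ and the others are single vertices. It is \emph{valid} if its tuples are good and every choice of one vertex from each class forms a face of $X$.

We claim that a $j$-configuration with independent entries from $\mu$ is valid with probability at least $\alpha_j$. This holds for $j=0$. Suppose that it holds for some $j\le d$. Reveal all classes except the $(j+1)$-st, and let $U$ be the set of vertices that complete them to a valid $j$-configuration. Then
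\[
\E\bigl[\mu(U)\,\mathbf 1_{\{\mu(U)\ge\alpha_j/2\}}\bigr]\ge\alpha_j/2.
\]
If $\mu(U)\ge\alpha_j/2$, then $\theta\mu(U)\ge\delta$. By Lemma~\ref{lem:type}, the good tuples in $U^h$ then have measure at least $\frac12(\theta\mu(U))^h$. Each of them completes a valid $(j+1)$-configuration. Jensen's inequality gives the claim for $j+1$.

In particular, a valid $h$-configuration exists. By Theorem~\ref{thm:helly}(ii), for each $i$ one of its tuples forms a face of $X_i$. So the types of its $h$ tuples cover $[k]$, and all of them are $\delta$-heavy.
\end{proof}

\subsection{Rounding fractional covers}

The next lemma is a weak $\varepsilon$-net theorem whose exponent does not depend on $k$. Its last step is the greedy argument of~\cite{ABFK,AKMM}.

\begin{lemma}\label{lem:rounding}
We have $\tau(X)=O(\tau^*(X)^a)$, where $a=h^d$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of faces of $X$. For $T\in\Omega^a$, let $\sigma(T)$ be the intersection of the entries of $T$. Let $Y_i$ be the complex on $\Omega^a$ whose faces are the sets $\cA$ with $\bigcup_{T\in\cA}\sigma(T)\in X_i$. By Lemma~\ref{lem:closure}, $Y_i$ is $d$-Leray. Note that tuples with a common entry form a face of $Y_i$.

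We first prove the following claim. If $\lambda$ is a probability measure on $\Omega$ and $\lambda^a(\cA)\ge\alpha>0$, then $\cA$ contains a face of $Y_i$ of $\lambda^a$-measure at least $\alpha^{h^a+1}/h^2$.

Index the $a$ positions of a tuple by the vectors $s=(s_1,\dots,s_d)\in\Z_h^d$, and set $s_0=0$. Take independent samples $\omega(s,t)$ from $\lambda$, for $s\in\Z_h^d$ and $t\in\Z_h$. Every function $f\colon\Z_h^d\to\Z_h$ defines a tuple $T_f=(\omega(s,f(s)))_s$. Applying Jensen's inequality once for each position shows that all $h^a$ tuples $T_f$ lie in $\cA$ with probability at least $\alpha^{h^a}$.

For $0\le j\le d$ and $c\in\Z_h$, let $T_{j,c}$ be the tuple defined by $f(s)=c-s_j$. For any $c_0,\dots,c_d$, the tuples $T_{0,c_0},\dots,T_{d,c_d}$ share the entry $\omega(s,c_0)$, where $s_j=c_j-c_0$. So they form a face of $Y_i$. By Theorem~\ref{thm:helly}(ii), there is always a $j$ for which $\{T_{j,c}:c\in\Z_h\}\in Y_i$. For fixed $j$, these $h$ tuples are independent and have distribution $\lambda^a$. Hence $h$ independent tuples lie in $\cA$ and form a face of $Y_i$ with probability at least $\alpha^{h^a}/h$. Theorem~\ref{thm:helly}(i), applied to $\lambda^a(\,\cdot\mid\cA)$, proves the claim.

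Start from $(\operatorname{supp}\lambda)^a$ and apply the claim for $i=1,\dots,k$ in turn. We obtain a set $\cA\subseteq(\operatorname{supp}\lambda)^a$ with
\begin{equation}\label{eq:selection}
\lambda^a(\cA)\ge\beta\qquad\text{and}\qquad\bigcup_{T\in\cA}\sigma(T)\in X,
\end{equation}
where $\beta>0$ depends only on $d$ and $k$.

Put $\varepsilon=1/\tau^*(X)$. There is a probability measure $\nu$ on $\Omega$ under which each vertex is covered with probability at least $\varepsilon$. We choose faces greedily. While some vertex $v$ is uncovered, let $\lambda$ be $\nu$ conditioned on the faces containing $v$, and choose the face given by \eqref{eq:selection}. Then $\nu^a(\cA)\ge\beta\varepsilon^a$, and $v\in\sigma(T)$ for every $T\in\cA$. Since $v$ was uncovered, $\cA$ is disjoint from the sets used in earlier steps. The process therefore stops after at most $\beta^{-1}\varepsilon^{-a}$ steps.
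\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leray}]
Apply Lemmas~\ref{lem:split-leray} and~\ref{lem:decomposition}. Induced subcomplexes of $d$-Leray complexes are $d$-Leray, so Lemma~\ref{lem:rounding} gives $\tau(X_{I_j}[U])=O(\delta^{-a})$ for all $U$ and $j$. By \eqref{eq:product}, we get $\tau(X)=O(\delta^{-ah})=O(p^{dh^{2d+1}})$.
\end{proof}

\section{A lower bound for collapsible complexes}

We now prove Theorem~\ref{thm:lower}. The construction reverses the proof of Lemma~\ref{lem:split-collapsible}. One random equation defines a collection of $(d+1)$-tuples. In the $i$-th complex, the $i$-th entry of such a tuple ranges over a large face determined by the other entries. These large faces are transversal for different $i$. To destroy all large sets without a $d$-dimensional face, we superimpose logarithmically many independent copies, an idea used in Ramsey theory by Alon and R\"odl~\cite{AR}.

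\subsection{The construction}

Let $h=d+1$ and $K=7d(d+1)$. For a large integer $W$, put
\begin{gather*}
R=K+\lceil4h\log_2W\rceil,\qquad n=\Bigl\lfloor\frac{W^k}{2(kR)^k}\Bigr\rfloor,\qquad\gamma=\tfrac12(Rhd)^{-\binom h2},\\
\eta=\frac{\gamma}{32h^2},\qquad s=\bigl\lceil2(2W/\gamma)^{1/d}\bigr\rceil.
\end{gather*}
Since $d\ge2$, we have $W^{1/d}\le s\le W^{2/3}$ for large $W$. Make the following choices uniformly and independently.
\begin{enumerate}[label=(\arabic*)]
\item For $i\in[d]$ and $r\in[R]$, choose a map $\ell_{i,r}\colon[n]\to\Z_W$.
\item For every two-element set $e\subseteq[n]$, choose a \emph{color} in $[R]$ and an injection $e\to[h]$. We say that $e$ assigns \emph{roles} to its two vertices.
\item For $i\in[d]$, $r\in[R]$ and $u\in[n]$, choose a permutation $\pi_{i,r,u}$ of $\Z_W$.
\end{enumerate}
An \emph{$i$-block} is a fiber of one of the maps $\ell_{i,1},\dots,\ell_{i,R}$. Two distinct vertices are \emph{$i$-close} if they lie in a common $i$-block. A tuple $(v_1,\dots,v_h)$ of distinct vertices is \emph{$r$-admissible} if every pair $\{v_a,v_b\}$ has color $r$ and assigns role $a$ to $v_a$ and role $b$ to $v_b$. It is \emph{$r$-balanced} if
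\begin{equation}\label{eq:balanced}
\sum_{i=1}^d\pi_{i,r,v_h}\bigl(\ell_{i,r}(v_i)\bigr)=0.
\end{equation}
For $J\subseteq[k]$, a pair is \emph{$J$-close} if it is $i$-close for some $i\in J$.

\begin{lemma}\label{lem:random}
With probability $1-o(1)$ as $W\to\infty$, the following holds for all $J\subseteq[k]$ and all $S\subseteq[n]$ of size $s$. If $S$ has at most $\eta s^2$ ordered $J$-close pairs, then for some $r$ it contains an $r$-admissible, $r$-balanced tuple with no $J$-close pair.
\end{lemma}
\begin{proof}
We first show that the choices (1) and (2) have two properties with probability $1-o(1)$.
\begin{enumerate}[label=(P\arabic*)]
\item For every $s$-set $S$ and all but at most $K$ values of $r$, there is a set $S_r\subseteq S$ with $|S_r|\ge s/2$ on which each of $\ell_{1,r},\dots,\ell_{d,r}$ is injective.
\item For all $r$ and all $A\subseteq B\subseteq[n]$ with $s/2\le|B|\le s$ and $|A|\ge|B|/4$, the set $B^d\times A$ contains at least $\gamma|A||B|^d$ tuples that are $r$-admissible.
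\end{enumerate}
For (P1), reveal the values on $S$ one vertex at a time. If $S_r$ does not exist, then one of the $d$ maps repeats an earlier value at least $s/(2d)$ times. This has probability at most $d\,2^s(s/W)^{s/(2d)}\le W^{-s/(7d)}$, independently for different $r$. So (P1) fails with probability at most $n^sR^KW^{-(d+1)s}=o(1)$.

For (P2), the expected number of such tuples is $(2-o(1))\gamma|A||B|^d$. The count depends on at most $s^2$ pairs, and changing the data of one pair changes it by $O(s^{d-1})$. By the bounded differences inequality, it is too small with probability $\exp(-\Omega(\gamma^2s^2))$. There are $\exp(O(s\log W))$ choices of $r$, $A$ and $B$, and $\gamma^2s/\log W\to\infty$. This proves (P2).

Fix choices (1) and (2) with both properties. Let $S$ and $J$ be as in the statement, let $r$ be a value for which $S_r$ exists, and put $m=|S_r|$. By (P2), fewer than $m/4$ vertices of $S_r$ are the last entry of fewer than $\gamma m^d$ tuples in $S_r^h$ that are $r$-admissible. The number of tuples in $S_r^h$ with a $J$-close pair is at most $h^2\eta s^2m^{h-2}\le\gamma m^h/8$. So at most $m/4$ vertices are the last entry of more than $\gamma m^d/2$ of them. Since $\gamma m^d/2\ge W$, there are at least $s/4$ vertices $u\in S_r$, each of which is the last entry of $W$ tuples in $S_r^h$ that are $r$-admissible and have no $J$-close pair.

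For each such $(r,u)$, fix $W$ of these tuples, and let $Z$ be the number that are $r$-balanced. With respect to the choices (3), we have $\E Z=1$. Two distinct tuples differ in some position $i\le d$, and there they have different values of $\ell_{i,r}$. Given the other permutations, both are balanced only if $\pi_{i,r,u}$ takes prescribed values at two distinct points. This has probability at most $1/(W(W-1))$. Hence $\E Z^2\le2$ and $\Pr(Z>0)\ge1/2$.

These events are independent for different $(r,u)$. So all of them fail with probability at most $2^{-(R-K)s/4}\le W^{-(d+1)s}$. A union bound over the at most $2^kn^s$ choices of $J$ and $S$ finishes the proof.
\end{proof}

The expected number of pairs on which at least $k$ of the maps $\ell_{i,r}$ with $i\le k$ agree is at most $\binom n2(kR)^kW^{-k}\le n/4$. Fix an outcome that satisfies Lemma~\ref{lem:random} and has at most $n/2$ such pairs, and delete one vertex from each pair. We obtain a set $V$ with $|V|\ge n/2$ such that
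\begin{equation}\label{eq:code}
\text{any two distinct vertices of $V$ agree under at most $k-1$ of the maps $\ell_{i,r}$ with $i\le k$.}
\end{equation}

Let $i\in[k]$. An \emph{$i$-fan} is a disjoint union $B\cup T\subseteq V$, with $1\le|B|\le d$ and $|B\cup T|\ge2$, for which there are $r\in[R]$ and $\varphi\colon B\cup T\to[h]$ satisfying the following conditions.
\begin{enumerate}[label=(\alph*)]
\item The map $\varphi$ is injective on $B$, and $\varphi^{-1}(i)=T$.
\item Every pair in $B\cup T$ that meets $B$ has color $r$, assigns the roles given by $\varphi$, and is not $i$-close.
\item The map $\ell_{i,r}$ is constant on $T$.
\item If $|B|=d$, then for every $t\in T$ the set $B\cup\{t\}$, ordered by $\varphi$, is $r$-balanced.
\end{enumerate}
The pairs of a fan that are not $i$-close are exactly those meeting $B$, and every vertex of the fan lies in such a pair. So the set $B\cup T$ determines $r$, $\varphi$ and $B$. We call $B$ the \emph{base} of the fan. No $i$-fan lies in an $i$-block.

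Let $X_i$ consist of the $i$-fans and the subsets of $V$ that lie in an $i$-block. Every subset of an $i$-fan is an $i$-fan or lies in an $i$-block, so $X_i$ is a complex on $V$.

\subsection{Collapsibility and the covering number}

We use the following criterion of Lew~\cite{Lew}, which is based on work of Matou\v sek and Tancer~\cite{MT}. Let $t$ be the largest integer for which a complex has vertices $v_1,\dots,v_t$ and maximal faces $\sigma_1,\dots,\sigma_{t+1}$ with $v_a\notin\sigma_a$ for all $a$, and $v_a\in\sigma_b$ for all $a<b$. Then the complex is $t$-collapsible.

\begin{lemma}\label{lem:collapse}
Each $X_i$ is $d$-collapsible.
\end{lemma}
\begin{proof}
We delete the fans in decreasing order of the size of their base. Note that a face containing a fan is itself a fan, with the same color and with the same roles on the common vertices.

Let $B$ be a base of size $d$. Since $d\ge2$, the set $B$ is itself a fan, and the faces containing it are the fans with base $B$. As $i\le d$, the vertex with role $h$ belongs to $B$. So \eqref{eq:balanced} determines the value of $\ell_{i,r}$ on the remaining vertices of all these fans. Their union is therefore a fan, and a collapse at $B$ deletes exactly these fans.

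Now let $1\le b<d$, and suppose that all fans with larger bases have been deleted. Treat the fans $B\cup\{t\}$ whose base $B$ has size $b$ one at a time. Let $T$ consist of the vertices $t'$ for which $B\cup\{t'\}$ is a remaining fan with base $B$, with the same color $r$ and the same roles on $B$, and with $\ell_{i,r}(t')=\ell_{i,r}(t)$. Then $B\cup T$ is the unique maximal remaining face containing $B\cup\{t\}$. Since $b+1\le d$, we may collapse at $B\cup\{t\}$. If $b\ge2$, the bases of size $b$ are then maximal faces, and we collapse at each of them.

What remains is the complex of sets that lie in an $i$-block. Take $v_1,\dots,v_t$ and $\sigma_1,\dots,\sigma_{t+1}$ as in Lew's criterion, with $t\ge2$. The distinct vertices $v_1$ and $v_2$ lie in the $t-1$ distinct maximal faces $\sigma_3,\dots,\sigma_{t+1}$, which must be fibers of different maps. By \eqref{eq:code}, we have $t\le k\le d$. Hence the remaining complex is $d$-collapsible.
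\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $X=X_1\cap\cdots\cap X_k$. All but at most $d$ vertices of a face of $X_i$ lie in one $i$-block. By \eqref{eq:code}, a face of $X$ therefore has at most $kd+1$ vertices. Thus
\[
\tau^*(X)\ge\frac{|V|}{kd+1}=\Omega\Bigl(\frac{W^k}{\log^kW}\Bigr).
\]

We show that every $S_0\subseteq V$ with $|S_0|\ge s(kR/\eta)^k$ contains a face of $X$ with $h$ vertices. Choose an inclusion-maximal $I\subseteq[k]$ for which there is a set $S_1\subseteq S_0$ that lies in an $i$-block for every $i\in I$ and satisfies $|S_1|\ge s(kR/\eta)^{k-|I|}$. Put $J=[k]\setminus I$. By maximality, for $i\in J$ every $i$-block contains fewer than $\eta|S_1|/(kR)$ vertices of $S_1$. So each vertex of $S_1$ is $J$-close to at most $\eta(|S_1|-1)$ others. By averaging, some $s$-subset of $S_1$ has at most $\eta s^2$ ordered $J$-close pairs.

Lemma~\ref{lem:random} gives an $r$-admissible, $r$-balanced tuple $(v_1,\dots,v_h)$ in $S_1$ with no $J$-close pair. For $i\in I$, its entries lie in an $i$-block. For $i\in J$, they form an $i$-fan with $T=\{v_i\}$. So they form a face of $X$.

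Finally, $s(kR/\eta)^k=W^{1/d}(\log W)^{O(1)}$. Given a large $p$, take $W=\lfloor p^d/(\log p)^C\rfloor$ with a sufficiently large constant $C=C(d)$. Then $X$ has the $(p,d+1)$-property and $\tau^*(X)\ge p^{kd}/(\log p)^{O(1)}$.
\end{proof}

\section{Remark}

As a first case of their problem, Rao, Eom and Kim~\cite{REK} asked whether $\HD_{2,2}(p,3)=o(\HD_2(p,3)^2)$. Corollary~\ref{cor:compare} proves the corresponding statement, with a polynomial saving, for $k\ge6$ planar factors and for $k\ge2d+2$ factors in $\R^d$. We do not settle the case of two planar factors. Theorems~\ref{thm:frac} and~\ref{thm:lower} show that its fractional analogue for $2$-collapsible complexes admits no polynomial saving, since the exponents for one and two factors are $2$ and $4$.

We know of no example in which additional convex factors increase the exponent. This suggests a stronger form of their question.

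\begin{question}
Is $\HD_{d,k}(p,d+1)\le p^{o(1)}\,\HD_d(p,d+1)$ for all fixed $d$ and $k$?
\end{question}

It would also be interesting to know whether $c(d)$ in Theorem~\ref{thm:leray} can be taken polynomial in $d$. By Theorem~\ref{thm:lower}, it cannot be smaller than $d^2$.

\end{document}
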